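# A short proof that étale maps of Dirac schemes are even and flat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hesselholt and Pstrągowski proved that every étale map of Dirac schemes is even, and hence flat. Their proof goes through a version of Zariski's main theorem for Dirac rings. We derive evenness directly from the definition, using the infinitesimal lifting property twice. Uniqueness of lifts shows that the generators can be chosen even, and existence of lifts shows that the relations can be chosen even. Flatness then follows from the ordinary Artin–Rees lemma.

## 1. Introduction

### Definitions

A *Dirac ring* is a $\mathbb Z$-graded ring in which $ab=(-1)^{|a||b|}ba$ for homogeneous $a,b$. Except in Lemma 3, algebras are Dirac algebras, maps preserve degrees, ideals and modules are graded, and generators are homogeneous.

Write $M=M^{\mathrm{ev}}\oplus M^{\mathrm{odd}}$ for the decomposition of a graded group by parity. In a Dirac ring $A$, the subring $A^{\mathrm{ev}}$ is central and graded ideals are two-sided. An odd element $y$ satisfies $2y^2=0$, but it need not be nilpotent.

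An $A$-algebra $B$ is *formally unramified* (respectively *formally étale*) if
$$\operatorname{Hom}_A(B,C)\longrightarrow \operatorname{Hom}_A(B,C/N)$$
is injective (respectively bijective) for every $A$-algebra $C$ and every ideal $N\subset C$ with $N^2=0$. It is *étale* if it is formally étale and finitely presented.

A *Dirac scheme* is locally of the form $\operatorname{Spec}A$, the space of graded prime ideals of $A$ with its sheaf of homogeneous localizations. A map of Dirac schemes is *étale* if it is given locally on source and target by étale maps of Dirac rings. It is *flat* if its maps on stalks are flat. Put $X^{\mathrm{ev}}=(|X|,\mathcal O_X^{\mathrm{ev}})$. A map $Y\to X$ is *even* if the canonical map $Y\to X\times_{X^{\mathrm{ev}}}Y^{\mathrm{ev}}$ is an isomorphism.

We prove the main theorem of [HP] in both its affine and global forms. These are Theorem 1.9, Theorem 4.25 and Corollary 4.26 there.

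**Theorem** (Hesselholt–Pstrągowski). *Let $A$ be any Dirac ring.*

1. *If $B$ is an étale $A$-algebra, then $A\otimes_{A^{\mathrm{ev}}}B^{\mathrm{ev}}\to B$ is an isomorphism.*
2. *Every étale $A$-algebra is flat.*
3. *Extension of scalars is an equivalence from the category of étale $A^{\mathrm{ev}}$-algebras to the category of étale $A$-algebras.*
4. *Every étale map of Dirac schemes is even and flat.*

### Previous proofs

The only earlier proof in this generality that I know is the one in [HP]. Recent work such as [Li] builds on the results of that paper. The hard step is [HP, Proposition 4.28], which says that an étale algebra is generated by even elements. It is proved there in three stages.

- One classifies Dirac fields and analyzes the étale algebras over them.
- One proves Zariski's main theorem for Dirac rings. This uses a theory of integrality, a comparison of the graded spectrum with a $\mathbb G_m$-orbit space, and the classical Zariski main theorem.
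- One uses that theorem and a graded Nakayama lemma to pass from fibres to local rings.

Flatness is then deduced from the classical theorem that étale maps are flat.

An analogous statement is known for superschemes in characteristic zero; see Moosavian–Zhou [MZ, Lemma 7.10], and compare Codogni–Viviani [CV, Proposition 2.2]. The argument in [MZ] passes to fibres and applies Nakayama's lemma to the nilpotent ideal generated by the odd elements. For Dirac rings this ideal can be the unit ideal, as in $\mathbb F_2[t^{\pm1}]$ with $|t|=1$.

### What is new

The new contribution is the proof of Lemma 1. It replaces all three stages above by one computation with dual numbers. It also needs weaker hypotheses than [HP, Proposition 4.28]: the algebra need only be finitely generated and formally unramified.

The idea is as follows. Kill the odd elements of the base, and let $J$ be the ideal generated by the remaining odd elements. Rescaling these elements by $1+\varepsilon$ is a ring homomorphism modulo $2J^2$, so unramifiedness forces $J\subset 2J^2$. The sign rule makes $2J$ nilpotent, so $J=0$. Keeping the factor $2$ treats all characteristics at once.

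The remaining steps adapt known arguments, and we prove them in full.

- Lemma 2 is a variant of [HP, Lemma 4.29], and Section 5 follows [HP, Lemma 4.27].
- Lemma 3 is Grothendieck's theorem that smooth algebras are flat. Its proof adapts the short proof of Conde-Lago [CL], with the Artin–Rees lemma in place of completions, and a noetherian reduction as in Nitsure [N].
- The rescaling in Lemma 1 is modelled on the familiar Euler vector field of a split supermanifold.

The proofs of parts 1 and 3 quote no theorem, and they use no prime ideals, fields or localizations. Flatness uses three textbook facts about ordinary commutative rings, stated in Section 4. No result of [HP] is used.

## 2. The generators can be chosen even

**Lemma 1.** *Let $B$ be a finitely generated, formally unramified $A$-algebra. Then $B^{\mathrm{odd}}=A^{\mathrm{odd}}B^{\mathrm{ev}}$. In particular, $B$ is generated as an $A$-algebra by finitely many even elements.*

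*Proof.* Put $D=B/A^{\mathrm{odd}}B$. As a quotient of $B$, it is finitely generated and formally unramified over $A$. The image of $A$ in $D$ lies in $D^{\mathrm{ev}}$, and $D^{\mathrm{odd}}=B^{\mathrm{odd}}/A^{\mathrm{odd}}B^{\mathrm{ev}}$. Let $J\subset D$ be the ideal generated by $D^{\mathrm{odd}}$. We must show that $J=0$.

Let $C=(D/2J^2)[\varepsilon]/(\varepsilon^2)$ with $|\varepsilon|=0$. Define an additive, degree-preserving map $\sigma\colon D\to C$ by
$$\sigma(b)=\begin{cases} b & \text{if $b$ is even,}\\ (1+\varepsilon)b & \text{if $b$ is odd.}\end{cases}$$
The identity $\sigma(b)\sigma(c)=\sigma(bc)$ is clear if $b$ or $c$ is even. If both are odd, then $2bc\in 2J^2$, so
$$\sigma(b)\sigma(c)=(1+2\varepsilon)bc=bc=\sigma(bc).$$
Thus $\sigma$ is a ring homomorphism. It agrees with the natural map $D\to C$ on the image of $A$, and also modulo $\varepsilon$. Since $D$ is formally unramified, the two maps are equal. So $\varepsilon b=0$ in $C$ for every odd $b$, which means that $J\subset 2J^2$. By induction,
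$$J\subset 2^mJ^{m+1}\qquad\text{for all } m\ge1. \tag{1}$$

Let $y_1,\dots,y_m$ be the odd members of a finite family of algebra generators of $D$. We may assume $m\geq 1$ by including $0$. The ring $D/(y_1,\dots,y_m)$ is generated by even elements, so $J=(y_1,\dots,y_m)$. Any product of $m+1$ of the $y_i$ has a repeated factor, and is therefore killed by $2$. Hence $2J^{m+1}=0$, and (1) gives $J=0$.

For the last assertion, write each odd generator of $B$ as a finite sum $\sum a_ib_i$ with $a_i\in A^{\mathrm{odd}}$ and $b_i\in B^{\mathrm{ev}}$, and replace it by the $b_i$. ∎

## 3. The relations can be chosen even

Let $B$ be an étale $A$-algebra. By Lemma 1 we can write $B=P/I$, where $P=A[x_1,\dots,x_n]$ and all the variables are even. Put
$$R=A^{\mathrm{ev}},\qquad Q=P^{\mathrm{ev}}=R[x_1,\dots,x_n],\qquad K=I^{\mathrm{ev}}.$$
Then $P=A\otimes_RQ$, $P^{\mathrm{odd}}=A^{\mathrm{odd}}Q$, and $B^{\mathrm{ev}}=Q/K$.

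By the lifting property, $P/I^2\to B$ has an $A$-algebra section. Since $P$ is a free $A$-algebra, the composite $P\to B\to P/I^2$ lifts to an $A$-algebra map $\theta\colon P\to P$. By construction,
$$\theta(p)\equiv p \pmod I\quad\text{for all }p\in P,\qquad\qquad \theta(I)\subset I^2. \tag{2}$$
One may think of $\theta$ as one step of Newton's method.

**Lemma 2.** $I=KP$.

*Proof.* It suffices to show that every odd $u\in I$ lies in $KP$. Write $u=\sum a_iq_i$ with $a_i\in A^{\mathrm{odd}}$ and $q_i\in Q$. Then
$$u=\theta(u)+\sum a_i\bigl(q_i-\theta(q_i)\bigr).$$
Each $q_i-\theta(q_i)$ is an even element of $I$, so it lies in $K$. The term $\theta(u)$ is an odd element of $I^2$. It is therefore a sum of products of an even and an odd element of $I$, so it lies in $KP$. ∎

**Proof of part 1.** By Lemma 2, the canonical maps give
$$A\otimes_RB^{\mathrm{ev}}=A\otimes_R(Q/K)\cong P/KP=P/I=B.\qquad∎$$

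## 4. Flatness

We use the following standard facts about ordinary commutative rings [M, Theorems 3.3, 7.8 and 8.5].

- **Hilbert's basis theorem.** A finitely generated algebra over a noetherian ring is noetherian.
- **The ideal criterion.** An $R$-module $M$ is flat if $\operatorname{Tor}_1^R(R/\mathfrak a,M)=0$ for every ideal $\mathfrak a\subset R$.
- **The Artin–Rees lemma,** in this weak form: if $K$ and $L$ are ideals of a noetherian ring, then $L\cap K^e\subset LK$ for all sufficiently large $e$.

**Lemma 3.** *Let $R$ be an ordinary commutative ring, let $Q=R[x_1,\dots,x_n]$, and let $K=(f_1,\dots,f_r)\subset Q$. Suppose that an $R$-algebra map $\theta\colon Q\to Q$ is congruent to the identity modulo $K$ and satisfies $\theta(K)\subset K^2$. Then $Q/K$ is flat over $R$.*

*Proof.* Choose polynomials $c_{ij},d_{jkl}\in Q$ with
$$\theta(x_i)=x_i+\sum_j c_{ij}f_j,\qquad \theta(f_j)=\sum_{k,l}d_{jkl}f_kf_l.$$
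Let $R_0\subset R$ be the subring generated by the finitely many coefficients of the $f_j$, $c_{ij}$ and $d_{jkl}$. The displayed equations show that $\theta$ preserves $R_0[x_1,\dots,x_n]$ and that the hypotheses hold over $R_0$. Flatness is preserved by base change, so we may replace $R$ by $R_0$. Then $R$ and $Q$ are noetherian.

Let $\mathfrak a\subset R$ be an ideal. Since $Q$ is a free $R$-module,
$$\operatorname{Tor}^R_1(R/\mathfrak a,Q/K)\cong\ker\bigl(K/\mathfrak aK\to Q/\mathfrak aQ\bigr)=(\mathfrak aQ\cap K)/\mathfrak aK.$$
Let $u\in\mathfrak aQ\cap K$. Every iterate $\theta^m$ is $R$-linear and congruent to the identity modulo $K$, so $u-\theta^m(u)\in\mathfrak aK$. Also $\theta^m(u)\in\mathfrak aQ\cap K^{2^m}$, which is contained in $\mathfrak aK$ for large $m$ by Artin–Rees. Hence $u\in\mathfrak aK$, and the Tor group vanishes. ∎

**Proof of part 2.** Keep the notation of Section 3. The ideal $I$ is finitely generated, by the usual change of presentation. Explicitly, let $B=A[z_1,\dots,z_s]/(h_1,\dots,h_t)$ be a finite presentation. Choose $A$-algebra maps $\alpha\colon A[z]\to P$ and $\beta\colon P\to A[z]$ over $B$. For $u\in I$ we have
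$$u=\bigl(u-\alpha\beta(u)\bigr)+\alpha\beta(u),\qquad \beta(u)\in(h_1,\dots,h_t).$$
So $I$ is generated by the elements $x_i-\alpha\beta(x_i)$ and $\alpha(h_j)$.

By Lemma 2, $I$ is therefore generated by finitely many elements $f_1,\dots,f_r\in K$, and $I^2=K^2P$. Taking even parts gives
$$K=(f_1,\dots,f_r)Q,\qquad (I^2)^{\mathrm{ev}}=K^2. \tag{3}$$
By (2) and (3), the restriction of $\theta$ to $Q$ satisfies the hypotheses of Lemma 3. So $B^{\mathrm{ev}}=Q/K$ is flat over $R$ as an ungraded module. By part 1, $B\otimes_AM\cong B^{\mathrm{ev}}\otimes_RM$ naturally in the graded $A$-module $M$. Exactness can be checked after forgetting gradings, so $B$ is flat over $A$. ∎

## 5. The equivalence of categories

**Proof of part 3.** Put $R=A^{\mathrm{ev}}$ and $F=A\otimes_R-$. If an $R$-algebra $E'$ is concentrated in even degrees, then $(FE')^{\mathrm{ev}}=E'$. So for any two such algebras $E$ and $E'$,
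$$\operatorname{Hom}_A(FE,FE')=\operatorname{Hom}_R(E,FE')=\operatorname{Hom}_R(E,E'). \tag{4}$$
The functor $F$ preserves finite presentations, and by adjunction it preserves the lifting property. By Lemma 1 applied over $R$, every étale $R$-algebra is concentrated in even degrees. Thus $F$ is a fully faithful functor from étale $R$-algebras to étale $A$-algebras.

Now let $B$ be étale over $A$, and put $E=B^{\mathrm{ev}}$. Then $B\cong FE$ by part 1, and $E$ is finitely presented by (3). It remains to show that
$$\operatorname{Hom}_R(E,C)\to\operatorname{Hom}_R(E,C/N)$$
is bijective for every $R$-algebra $C$ and square-zero ideal $N$. Maps from $E$ land in even parts, so we may replace $C$ and $N$ by $C^{\mathrm{ev}}$ and $N^{\mathrm{ev}}$. Then (4) identifies this map with
$$\operatorname{Hom}_A(B,FC)\to\operatorname{Hom}_A\bigl(B,FC/(N\cdot FC)\bigr).$$
The latter is bijective because $B$ is étale and $(N\cdot FC)^2=0$. ∎

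## 6. Dirac schemes

**Proof of part 4.** We first recall why $(\operatorname{Spec}A)^{\mathrm{ev}}=\operatorname{Spec}(A^{\mathrm{ev}})$. Given a graded prime $\mathfrak q\subset A^{\mathrm{ev}}$, consider the homogeneous $a\in A$ with $a^2\in\mathfrak q$. In even degrees these are the elements of $\mathfrak q$. In each odd degree they form a subgroup, since there $(a+b)^2=a^2+b^2$. They span a graded prime of $A$, since $(ab)^2=\pm a^2b^2$.

This construction is inverse to $\mathfrak p\mapsto\mathfrak p^{\mathrm{ev}}$. The topologies agree because $a$ and $a^2$ define the same basic open set. The sheaves agree because $A[1/a]^{\mathrm{ev}}=A^{\mathrm{ev}}[1/a]$ for even $a$.

Let $Y\to X$ be étale. Cover $Y$ by affine opens $V=\operatorname{Spec}B$, each mapping into an affine open $U=\operatorname{Spec}A$ of $X$, with $A\to B$ étale. The opens $V^{\mathrm{ev}}$ cover $Y^{\mathrm{ev}}$. Over $V^{\mathrm{ev}}$, the map $Y\to X\times_{X^{\mathrm{ev}}}Y^{\mathrm{ev}}$ restricts to
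$$V\longrightarrow U\times_{U^{\mathrm{ev}}}V^{\mathrm{ev}}=\operatorname{Spec}\bigl(A\otimes_{A^{\mathrm{ev}}}B^{\mathrm{ev}}\bigr).$$
This is an isomorphism by part 1, so $Y\to X$ is even.

Finally, let $\mathfrak q\subset B$ be a graded prime lying over $\mathfrak p\subset A$. For an $A_{\mathfrak p}$-module $M$ we have
$$B_{\mathfrak q}\otimes_{A_{\mathfrak p}}M\cong(B\otimes_AM)_{\mathfrak q}.$$
Localization at $\mathfrak q$ is exact, as it amounts to inverting the central elements $b^2$ with $b\notin\mathfrak q$ homogeneous. By part 2, the right-hand side is therefore exact in $M$. So the maps on stalks are flat. ∎

## 7. Remarks

**Both uses of the lifting property are needed.** Let $\mathbb Q[e]$ be the free Dirac $\mathbb Q$-algebra on an odd generator. The map $\mathbb Q\to\mathbb Q[e]$ satisfies existence of lifts, but needs an odd generator. The map $\mathbb Q[e]\to\mathbb Q$ satisfies uniqueness of lifts, but needs an odd relation. Neither map is even.

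**Other gradings.** Sections 2–5 use only the parity of degrees. Parts 1–3 therefore hold, with the same proofs, for rings graded by any abelian group $\Gamma$, with the sign rule defined by a homomorphism $\Gamma\to\mathbb Z/2$. This includes all supercommutative rings, without assuming that $2$ is invertible or that odd elements square to zero.
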